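# A one-formula proof of the Gutú–Jaramillo covering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutú and Jaramillo proved that, for a large class of metric spaces, a local homeomorphism is a covering projection exactly when it has a continuation property along a given family of paths. The hard step is to show that the sheets are open. The known proofs do this by passing from chart to chart along a path. We remove that argument. The local inverses of a local homeomorphism of metric spaces assemble into one continuous map $\sigma$, and if $q$ lifts a path, then every nearby path $p$ is lifted by $t\mapsto\sigma(q(t),p(t))$. The resulting proof takes about a page and starts from the definitions. We also give short derivations of the Hadamard-type theorems of the same paper.

## 1. The theorem and its known proofs

Spaces are nonempty, and $I=[0,1]$. Given $f:X\to Y$, a *lift* of a path $p:I\to Y$ on an interval $J\subset I$ is a continuous map $q:J\to X$ with $f\circ q=p|_J$. If no interval is mentioned, $J=I$.

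The map $f$ has the *continuation property* for $p$ if, for every $b\in(0,1]$ and every lift $q$ of $p$ on $[0,b)$, there is a sequence $t_n\to b$ in $[0,b)$ such that $q(t_n)$ converges in $X$.

Let $\mathcal P$ be a family of paths in $Y$. After an affine change of parameter, they are all defined on $I$.

- $Y$ is *$\mathcal P$-connected* if $\mathcal P$ is closed under reversal and any two points of $Y$ are joined by a path in $\mathcal P$.
- $Y$ is *locally $\mathcal P$-contractible* if each $y_0\in Y$ has an open neighbourhood $U$ and a continuous map $H:U\times I\to U$ such that each $p_y:=H(y,\cdot)$ is a path in $\mathcal P$ from $y_0$ to $y$, and $p_{y_0}$ is constant.

A *covering projection* is a continuous surjection $f$ such that each point of $Y$ has an *evenly covered* open neighbourhood $U$. This means that $f^{-1}(U)$ is a disjoint union of open sets, the *sheets*, each mapped homeomorphically onto $U$.

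The following is the main theorem of [GJ], from which the other inversion results of that paper are derived.

**Theorem 1** ([GJ, Theorem 2.6]). *Let $f:X\to Y$ be a local homeomorphism between metric spaces, and let $Y$ be $\mathcal P$-connected and locally $\mathcal P$-contractible. Then $f$ is a covering projection if and only if it has the continuation property for every path in $\mathcal P$.*

### Previous work

Browder [B] characterized coverings by path lifting. Rheinboldt [R] introduced the continuation property. Plastock [P] proved Theorem 1 for Banach spaces and line segments.

Uniqueness and existence of lifts are routine. The real work is to show that nearby paths have nearby lifts, which is what makes the sheets open. There are two standard ways to do it.

1. **A chain of charts.** The proof in [GJ] covers a lifted path by finitely many pairs of nested charts and subdivides $I$ using a Lebesgue number. It then chooses a radius at each division point and checks that consecutive local inverses still agree along a perturbed path. The later survey [G] sketches the same construction of the sheets.

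2. **A first bad time.** One lifts each path of a homotopy separately, supposes that the result is discontinuous, and takes the infimum of the times at which continuity fails. A chart at that time and uniqueness of lifts give a contradiction. See De Marco, Gorni and Zampieri [DGZ, Lemma 1.2] or Forster [Fo, Theorem 4.10].

The second method gives the simplest earlier route to Theorem 1 that I know: combine Lemmas 1.1, 1.2 and 1.4 of [DGZ] with the usual construction of the sheets. Their Lemma 1.2 assumes that all paths lift, but its proof needs only the paths of the given homotopy.

### What is new

The contribution is a proof of Theorem 1 that uses neither method. A nearby path is lifted on all of $I$ at once, by formula (2) below. Evaluating this formula at $t=0$ and $t=1$ shows that the sheets are open. There is no subdivision, no matching of charts along the path, and no homotopy lifting lemma.

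The map $\sigma$ in the formula has precedents. It is a non-uniform version of the *slicing functions* of Hurewicz–Steenrod [HS] and Fox [Fx]. Their slicing function is assumed to exist, on a domain that is uniform along the fibres. Local inverses depending on a parameter also occur in the theory of mapping spaces; see [AGS, §2], where composition with a local homeomorphism is shown to be a local homeomorphism. The point here is that a non-uniform slicing function exists for every local homeomorphism of metric spaces, takes a few lines to construct, and is all that Theorem 1 needs. Steps 1 and 2 below are the classical arguments, written in terms of this construction. No result of the cited works is used in Section 2.

## 2. Proof of Theorem 1

**All local inverses at once.** For $a\in X$ put
$$
\rho(a)=\sup\{s\in(0,1]: f\text{ is injective on the open ball }B(a,s)\},\qquad B_a=B(a,\rho(a)).
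$$
Then $\rho(a)>0$, and $f$ is injective on $B_a$, since $B_a$ is an increasing union of balls on which it is injective. The triangle inequality gives $\rho(a')\ge\rho(a)-d(a,a')$, so $\rho$ is continuous and
$$
N=\{(a,x): x\in B_a\}
$$
is open in $X\times X$. The map $(a,x)\mapsto(a,f(x))$ is continuous, open, and injective on $N$. Hence it is a homeomorphism of $N$ onto an open set $D\subset X\times Y$ containing the graph of $f$. Write its inverse as $(a,y)\mapsto(a,\sigma(a,y))$. Then $\sigma:D\to X$ is continuous, and
$$
f(\sigma(a,y))=y\ \text{ for }(a,y)\in D,\qquad \sigma(a,f(x))=x\ \text{ for }x\in B_a. \tag{1}
$$

Assume that $f$ has the continuation property for every path in $\mathcal P$.

**Step 1. Two lifts $q,q'$ of a path on an interval that agree at one point are equal.**

The set where they agree is closed. It is also open, because it equals $\{t:(q(t),q'(t))\in N\}$.

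**Step 2. Every $p\in\mathcal P$ has a lift starting at any given $a\in f^{-1}(p(0))$.**

Near $0$, the map $t\mapsto\sigma(a,p(t))$ is such a lift. By Step 1, the lifts that start at $a$ and are defined on intervals open in $I$ patch together to a largest one, $q$.

Suppose that its domain is not $I$, and so is some $[0,b)$. Take $t_n\to b$ with $q(t_n)\to z$. Then $f(z)=p(b)$, so $t\mapsto\sigma(z,p(t))$ is a lift on an interval $J\ni b$ open in $I$. For large $n$ we have $t_n\in J$ and $q(t_n)\in B_z$, so by (1) this lift agrees with $q$ at $t_n$. By Step 1 it extends $q$ to $[0,b)\cup J$, contradicting maximality.

Since paths in $\mathcal P$ join a point of $f(X)$ to every point of $Y$, it follows that $f$ is onto.

**Step 3. Every $y_0\in Y$ has an evenly covered neighbourhood.**

Take $U$, $H$ and $p_y$ as in the definition of local $\mathcal P$-contractibility. Let $x\in f^{-1}(U)$. By Steps 1 and 2, applied to the reversed path, $p_{f(x)}$ has exactly one lift $q$ that *ends* at $x$. Define $r(x)=q(0)\in f^{-1}(y_0)$.

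We show that $r$ is locally constant. Keep $x$ and $q$ fixed, and for $x'\in B_x\cap f^{-1}(U)$ consider
$$
\boxed{\;t\longmapsto\sigma\bigl(q(t),\,H(f(x'),t)\bigr).\;}\tag{2}
$$
When $x'=x$, the argument of $\sigma$ lies in the graph of $f$, hence in $D$, for all $t$. Since $D$ is open and $I$ is compact, the tube lemma shows that (2) is defined on all of $I$ for all $x'$ near $x$. By (1), it is a lift of $p_{f(x')}$ that ends at $\sigma(x,f(x'))=x'$ and starts at $\sigma(r(x),y_0)=r(x)$. Hence $r(x')=r(x)$.

The sets $r^{-1}(a)$, for $a\in f^{-1}(y_0)$, therefore partition $f^{-1}(U)$ into open sets. Over each $y\in U$, the set $r^{-1}(a)$ contains exactly one point, namely the endpoint of the unique lift of $p_y$ starting at $a$. So $f:r^{-1}(a)\to U$ is a continuous open bijection, that is, a homeomorphism. Thus $f$ is a covering projection.

**The converse.** Let $f$ be a covering projection, and let $q$ be a lift of any path $p$ on $[0,b)$. Choose $c<b$ such that $p([c,b])$ lies in an evenly covered open set. The connected set $q([c,b))$ lies in a single sheet $S$. So $q=(f|_S)^{-1}\circ p$ on $[c,b)$, and $q(t)$ converges as $t\to b$. ∎

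## 3. Remarks on the proof

**Why the hard step disappears.** The first-bad-time proof defines a family of lifts one path at a time, so it must then prove that the family is continuous. This takes a second continuation argument along $I$, after the one that produces the lifts. The chain of charts is a finite version of that second argument. Here continuity is settled before any path appears, by the fact that an open continuous injection has a continuous inverse. The centre $q(t)$ of the local inverse in (2) moves with $t$, so there is never a change of chart.

**Unused hypotheses.** The proof does not need $p_{y_0}$ to be constant, and $H$ may take values anywhere in $Y$.

**The metric is only a convenience.** Theorem 1 also holds for Hausdorff spaces $X$ and $Y$, by the same method. Steps 1 and 2 work with ordinary local inverses, and the converse is unchanged. In Step 3, cover $I$ by finitely many closed sets $J_i$ with $q(J_i)\subset V_i$, where $V_i$ is open and $f|_{V_i}$ is injective. The open set
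$$
W=(I\times X)\setminus\bigcup_i\bigl(J_i\times(X\setminus V_i)\bigr)
$$
contains the graph of $q$, and $\mathrm{id}_I\times f$ is injective on it. Write the inverse as $(t,y)\mapsto(t,s(t,y))$. Then $t\mapsto s(t,H(f(x'),t))$ replaces (2), for $x'$ near $x$ with $(1,x')\in W$.

## 4. The analytic consequences

This section is not needed for Theorem 1. It recovers the other principal results of [GJ], namely Theorems 4.1, 4.6 and 5.2, without using the lemmas of that paper. The estimates are of the classical kind going back to Hadamard and John [J].

Write $\ell$ for length and $\mathcal R$ for the family of rectifiable paths. The length of a path on $[0,b)$ is the supremum of the lengths of its compact pieces. In a complete space, such a path of finite length converges at $b$, because the lengths of its tails tend to $0$. Put
$$
D^-_xf=\liminf_{z\to x,\ z\ne x}\frac{d(f(z),f(x))}{d(z,x)},
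$$
with value $\infty$ at isolated points. A *weight* is a nondecreasing function $\omega:[0,\infty)\to(0,\infty)$ with $\int_0^\infty dt/\omega(t)=\infty$.

**Lemma 2.** *Let $f:X\to Y$ be a continuous map of metric spaces. Let $q:[0,b)\to X$ be a path with $L=\ell(f\circ q)<\infty$, and let $\alpha>0$.*

*(a) If $D^-f\ge\alpha$ on $q([s,t])$, then $\alpha\,\ell(q|_{[s,t]})\le\ell(f\circ q|_{[s,t]})$.*

*(b) Suppose that $D^-_xf\cdot\omega(d(x,x_0))\ge\alpha$ along $q$, for some weight $\omega$ and some $x_0\in X$. Then $D^-f$ is bounded away from $0$ along $q$, and $\ell(q)<\infty$.*

*Proof.* (a) Fix $c\in(0,\alpha)$ and put $\lambda(v)=\ell(f\circ q|_{[s,v]})$. Let $u$ be the supremum of the $v\in[s,t]$ with
$$
c\,d(q(s),q(v))\le\lambda(v). \tag{3}
$$
Since $q$ is continuous and $\lambda$ is nondecreasing, $u$ satisfies (3). If $u<t$, then for $v>u$ close to $u$ the definition of $D^-f$ gives
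$$
c\,d(q(u),q(v))\le d\bigl(f(q(u)),f(q(v))\bigr)\le\lambda(v)-\lambda(u).
$$
So $v$ also satisfies (3), which is impossible. Hence (3) holds for $v=t$. Let $c\to\alpha$, apply the result to each interval of a partition of $[s,t]$, and sum.

(b) Suppose that $q$ is unbounded. For each integer $n>d(q(0),x_0)$, let $t_n$ be the first time at which $d(q(t),x_0)=n$. On $[t_n,t_{n+1}]$ the path $q$ has length at least $1$, and $D^-f\ge\alpha/\omega(n+1)$ along it. By (a),
$$
L\ge\sum_n\frac{\alpha}{\omega(n+1)}=\infty,
$$
a contradiction. So $q$ stays in some ball $B(x_0,R)$. Then $D^-f\ge\alpha/\omega(R)$ along $q$, and (a) gives $\ell(q)\le L\,\omega(R)/\alpha$. ∎

Below, a *partial lift* means a lift on some $[0,b)$ of a rectifiable path $I\to Y$.

**Theorem 3** ([GJ, Theorems 4.1, 4.6 and 5.2]). *Let $f:X\to Y$ be a local homeomorphism of metric spaces, where $X$ is complete and $Y$ is path-connected and locally $\mathcal R$-contractible. Consider the following conditions.*

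- *(C1) $f$ is a covering projection.*
- *(C2) $f$ has the continuation property for rectifiable paths.*
- *(C3) Every path $q:[0,b)\to X$ with $\ell(f\circ q)<\infty$ has finite length.*
- *(C4) Along each partial lift, $D^-f$ is bounded away from $0$.*
- *(C5) Along each partial lift, $D^-_xf\cdot\omega(d(x,x_0))$ is bounded away from $0$, for some weight $\omega$ and some $x_0\in X$.*

*Then the following hold.*

*(i) (C4) $\Leftrightarrow$ (C5) $\Rightarrow$ (C2) $\Leftrightarrow$ (C1), and (C3) $\Rightarrow$ (C2).*

*(ii) Suppose that $0<D^-f<\infty$ everywhere, and put $m(t)=\inf\{D^-_xf: d(x,x_0)\le t\}$ for some $x_0\in X$. If Hadamard's condition $\int_0^\infty m(t)\,dt=\infty$ holds, then $f$ is a covering projection.*

*(iii) Suppose that $Y$ is complete and that $D^-f$ is locally bounded away from $0$, as it is for the local quasi-isometries of [GJ]. Then (C1)–(C5) are equivalent.*

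*(iv) In the situation of (iii), suppose also that $X$ is path-connected, and that either $Y$ is simply connected or $\pi_1(X)\cong\pi_1(Y)$ is finite. Then (C1)–(C5) are also equivalent to each of the following.*

- *(C6) $f$ is a homeomorphism.*
- *(C7) $f$ is proper.*
- *(C8) $D^-f$ is bounded away from $0$ on $f^{-1}(K)$ for every compact $K\subset Y$.*

Path-connectedness of $X$ in (iv) is implicit in [GJ], where it is part of the definition of (C4). It cannot be dropped, as the projection $\mathbb R\times\{0,1\}\to\mathbb R$ shows.

*Proof.* (i) Being joined by a rectifiable path is an equivalence relation on $Y$, and its classes are open by local $\mathcal R$-contractibility. So $Y$ is $\mathcal R$-connected, and Theorem 1 gives (C1) $\Leftrightarrow$ (C2).

Taking $\omega\equiv1$ gives (C4) $\Rightarrow$ (C5), and Lemma 2(b) gives the converse. Under (C3), or under (C5) by Lemma 2(b), every partial lift has finite length. It therefore converges, which gives (C2).

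(ii) The function $m$ is finite and nonincreasing. It is positive because its integral diverges. So $\omega=1/m$ is a weight, and (C5) holds.

(iii) Assume (C1). By the last paragraph of Section 2, each partial lift extends continuously to $[0,b]$, so it lies in a compact set. Since $D^-f$ is bounded away from $0$ on compact sets, (C4) holds.

Now assume (C4), and let $\ell(f\circ q)<\infty$. Since $Y$ is complete, $f\circ q$ extends to a rectifiable path on $[0,b]$. After rescaling, $q$ is therefore a partial lift, and Lemma 2(a) gives $\ell(q)<\infty$. So (C3) holds. Together with (i), this proves the equivalence.

(iv) The implications (C6) $\Rightarrow$ (C7) $\Rightarrow$ (C8) $\Rightarrow$ (C4) are immediate, the middle one because $D^-f$ is bounded away from $0$ on compact sets.

For (C1) $\Rightarrow$ (C6) we use a textbook fact, as [GJ] does. A covering between path-connected spaces induces an injection of fundamental groups, and its number of sheets is the index of the image [H, Propositions 1.31 and 1.32]. Under either hypothesis on $\pi_1$, this index is $1$. ∎

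## References

[AGS] H. Amiri, H. Glöckner and A. Schmeding, *Lie groupoids of mappings taking values in a Lie groupoid*, arXiv:1811.02888.

[B] F. E. Browder, *Covering spaces, fibre spaces, and local homeomorphisms*, Duke Math. J. 21 (1954), 329–336.

[DGZ] G. De Marco, G. Gorni and G. Zampieri, *Global inversion of functions: an introduction*, NoDEA 1 (1994), 229–248; arXiv:1410.7902.

[Fo] O. Forster, *Lectures on Riemann Surfaces*, Graduate Texts in Mathematics 81, Springer, 1981.

[Fx] R. H. Fox, *On fibre spaces. I*, Bull. Amer. Math. Soc. 49 (1943), 555–557.

[G] O. Gutú, *On global inverse theorems*, Topol. Methods Nonlinear Anal. 49 (2017), 401–444; arXiv:1508.07028.

[GJ] O. Gutú and J. A. Jaramillo, *Global homeomorphisms and covering projections on metric spaces*, Math. Ann. 338 (2007), 75–95; arXiv:math/0606569.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

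[HS] W. Hurewicz and N. E. Steenrod, *Homotopy relations in fibre spaces*, Proc. Nat. Acad. Sci. USA 27 (1941), 60–64.

[J] F. John, *On quasi-isometric mappings, I*, Comm. Pure Appl. Math. 21 (1968), 77–110.

[P] R. Plastock, *Homeomorphisms between Banach spaces*, Trans. Amer. Math. Soc. 200 (1974), 169–183.

[R] W. C. Rheinboldt, *Local mapping relations and global implicit function theorems*, Trans. Amer. Math. Soc. 138 (1969), 183–198.
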